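# Maximal entropy and Lattès rigidity for random endomorphisms of $\mathbb P^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Thélin proved that the Green measure of an ergodic random endomorphism of $\mathbb P^k$ of degree $d$ has maximal fiber entropy and Lyapunov exponents at least $\frac12\log d$. He assumed that the logarithm of the distance to the degenerate maps is integrable. We prove this under a log-log moment condition, which is optimal, and we allow random degrees. With no moment condition on that distance, we show that there is at most one measure of fiber entropy $k\log d$. We also settle the equality cases. The number of minimal exponents is determined by an absolute continuity property, and all exponents are minimal exactly for random Lattès systems.

## 1. Introduction

### Setting

Let $\theta$ be an ergodic automorphism of a standard probability space $(\Omega,P)$. Non-invertible bases reduce to this case (Section 2). Let $\omega\mapsto f_\omega$ be a measurable family of holomorphic endomorphisms of $\mathbb P^k$, of algebraic degrees $d_\omega\ge1$. We always assume
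$$0<\delta:=\int\log d_\omega\,dP<\infty .$$
Put
$$f^n_\omega=f_{\theta^{n-1}\omega}\circ\dots\circ f_\omega,\qquad D_n(\omega)=\deg f^n_\omega,\qquad \tau(\omega,x)=(\theta\omega,f_\omega(x)).$$
Let $\eta$ be the Fubini–Study form, normalized so that $m=\eta^k$ is a probability measure. Let $s_1(n,\omega,x)\ge\dots\ge s_k(n,\omega,x)$ be the singular values of the differential $(f^n_\omega)'(x)$.

An *invariant measure* is a $\tau$-invariant probability $\nu$ with marginal $P$. We write $\nu_\omega$ for its fiber measures and $h(\nu)$ for its fiber entropy, also called relative or mixed entropy. We call $\nu$

- *balanced* if $f_\omega^*\nu_{\theta\omega}=d_\omega^k\nu_\omega$ almost surely (a.s.);
- *diffuse* if a.s. $\nu_\omega$ charges no hypersurface.

If $f$ has degree $d$ and homogeneous lift $F$, put
$$\kappa(f)=\frac1d\log\frac{\max_{\|Z\|=1}\|F(Z)\|}{\min_{\|Z\|=1}\|F(Z)\|}.$$
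The minimum is the sup-norm distance from $F$ to the homogeneous maps of degree $d$ that have a nontrivial zero. So for fixed $d$,
$$d\,\kappa(f)=-\log\operatorname{dist}(f,\mathcal M)+O(1),$$
where $\mathcal M$ is the locus of degenerate maps.

### Previous results

De Thélin [DT1, DT2] assumes that the degree $d$ is constant and that $\int\kappa(f_\omega)\,dP<\infty$. He constructs a Green measure and proves that it is ergodic, and mixing if the base is. He shows that its fiber entropy is $h_{\rm top}=k\log d$ and that its exponents are at least $\frac12\log d$. Related constructions and statistical properties are in [DS1, Ba].

For $k=1$, uniqueness of the measure of maximal fiber entropy is due to Jonsson [Jo] for compact families, and to Simmons [Si] under an integrability hypothesis. Cohen [Co] recently proved uniqueness for random automorphisms of surfaces under a logarithmic moment condition.

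More is known for a single map. Briend and Duval proved the bound on the exponents and uniqueness [BrD1, BrD2]. Minimality of all exponents, absolute continuity and maximal dimension each characterize Lattès maps [Zd, BeL, BeD, Dup, DD]. Dujardin [Duj] and Tapiero [Ta] related minimality of some exponents to absolute continuity with respect to trace measures of Green currents.

### New results

**Theorem A (no condition on $\kappa$).** *Every invariant measure satisfies $h(\nu)\le k\delta$, with equality if and only if it is balanced and diffuse. There is at most one such measure $\mu$. If it exists, it is ergodic, it is mixing whenever $\theta$ is, and*
$$\lim_{t\to\infty}\ \sup_{n}\ \mu\big\{(\omega,x): s_k(n,\omega,x)<\sqrt{D_n(\omega)}/t\big\}=0. \tag{1}$$

Call the system *tame* if there is a measurable family $g_\omega\in C(\mathbb P^k)$, with $\max g_\omega=0$, such that
$$T_\omega:=\eta+dd^cg_\omega\ge0,\qquad f_\omega^*T_{\theta\omega}=d_\omega T_\omega .$$

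**Theorem B (optimal moment condition).**

1. *The system is tame if*
$$\int\log^+\kappa(f_\omega)\,dP<\infty. \tag{LL}$$
*For every tame system, $\mu_\omega=T_\omega^k$ defines the unique measure of maximal fiber entropy, and $h(\mu)=h_{\rm top}=k\delta$.*
2. *Let $k\ge1$, $d\ge2$, and let $(b_n)$ be any i.i.d. nonnegative sequence with $\mathbb E\log^+b_0=\infty$. There is an i.i.d. system of degree $d$ with $\kappa(f_\omega)=b_0+O(1)$ and $h_{\rm top}=0$.*

For constant degree, (LL) says that $\log^+|\log\operatorname{dist}(f_\omega,\mathcal M)|$ is integrable. Oseledets' theorem need not apply under this condition.

For probabilities $\alpha\ll\alpha'$ put $\operatorname{Ent}(\alpha\,|\,\alpha')=\int\log\frac{d\alpha}{d\alpha'}\,d\alpha$. Otherwise put $\operatorname{Ent}(\alpha\,|\,\alpha')=+\infty$.

**Theorem C (exponents).** *For a tame system there are constants*
$$+\infty\ge\lambda_1\ge\dots\ge\lambda_k\ge\delta/2$$
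*such that $\frac1n\log s_i(n,\cdot)\to\lambda_i$ in $\mu$-probability. Let $1\le q\le k$.*

1. *If the $q$ smallest exponents equal $\delta/2$, then $\operatorname{Ent}(\mu_\omega\,|\,T_\omega^{k-q}\wedge\eta^q)<\infty$ a.s.*
2. *Otherwise, $\mu_\omega$ is a.s. singular with respect to $T_\omega^{k-q}\wedge\eta^q$.*

*Moreover, with $\chi=\sum_i(2\lambda_i-\delta)$, a.s.*
$$\dim_H\mu_\omega\le 2k-\frac{\chi}{\chi+\delta}. \tag{2}$$

Here $\dim_H\mu_\omega$ is the least Hausdorff dimension of a set of full measure, and the fraction is $1$ if $\chi=\infty$. Under De Thélin's hypothesis the $\lambda_i$ are the Oseledets exponents.

Let $\mathbf E=U(k)\ltimes\mathbb C^k$. A *crystallographic covering* is a surjective holomorphic map $\mathbb C^k\to\mathbb P^k$ whose fibers are the orbits of a discrete cocompact subgroup of $\mathbf E$. The system is *random Lattès* if there are measurable families of crystallographic coverings $\sigma_\omega$ and of affine maps $A_\omega(z)=\sqrt{d_\omega}\,U_\omega z+v_\omega$, with $U_\omega\in U(k)$, such that a.s.
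$$f_\omega\circ\sigma_\omega=\sigma_{\theta\omega}\circ A_\omega .$$

**Theorem D (rigidity).** *For a tame system, in particular under (LL), the following are equivalent:*

- (a) *$\lambda_1=\dots=\lambda_k=\delta/2$;*
- (b) *$\mu_\omega\ll m$ a.s.;*
- (c) *$\dim_H\mu_\omega=2k$ with positive probability;*
- (d) *the system is random Lattès.*

These theorems contain the main results of [DT2]. To my knowledge, uniqueness for $k\ge2$, the dichotomy in Theorem C, and Theorem D are new even for i.i.d. compositions of finitely many maps. Uniqueness without integrability and Theorem D appear to be new for $k=1$ as well. I have not seen the finiteness of the entropy in Theorem C for $q<k$ even for a single map.

The main new tool is Proposition 6.1. It is an estimate for one map, uniform in the degree, and it replaces Pesin theory. Borrowed ideas are credited where they are used.

## 2. Standard facts

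**Fiber entropy.** For a finite Borel partition $\xi$ of $\mathbb P^k$ put $\xi^n_\omega=\bigvee_{j<n}(f^j_\omega)^{-1}\xi$. By definition,
$$h(\nu)=\sup_\xi\lim_n\frac1n\int H_{\nu_\omega}(\xi^n_\omega)\,dP.$$
The random topological entropy satisfies $h_{\rm top}=\sup_\nu h(\nu)$. The ergodic components of $\nu$ have marginal $P$, and $h(\nu)$ is the average of their fiber entropies. These facts need only continuity of the maps $f_\omega$; see [Bo, KL].

**Non-invertible bases.** Replace $\Omega$ by its natural extension $\hat\Omega$. Every invariant measure lifts to $\hat\Omega\times\mathbb P^k$ through the natural extension of $\tau$. The lift has the same fiber entropy: by the chain rule and martingale convergence, both entropies equal $\sup_\xi H(\xi\mid\bigvee_{j\ge1}\tau^j\xi\vee\hat{\mathcal F})$, where $\hat{\mathcal F}$ is the $\sigma$-algebra of $\hat\Omega$. The potentials constructed in Section 5 depend only on the future. So the setting of [DT2] is covered.

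**Transfer operators.** For $f$ of degree $d$ put $L_f\varphi(y)=d^{-k}\sum_{f(x)=y}\varphi(x)$, counting multiplicities. This operator preserves continuous functions, and
$$L_{g\circ f}=L_gL_f,\qquad L_f(\varphi\cdot\psi\circ f)=\psi L_f\varphi,\qquad \langle d^{-k}f^*\alpha,\varphi\rangle=\langle\alpha,L_f\varphi\rangle .$$
In particular, a balanced family of probabilities is invariant.

**Bedford–Taylor theory.** Wedge products of positive closed $(1,1)$-currents with continuous potentials charge no hypersurface. They commute with pull-back by endomorphisms and are continuous under locally uniform convergence of the potentials. On $\mathbb P^k$ their masses are computed in cohomology. See [Dem, DS2].

## 3. Measures of entropy $k\delta$

For fixed $\omega$ and $n$, the Bowen distance is $\max_{j<n}\operatorname{dist}(f^j_\omega x,f^j_\omega y)$. Separated sets and Bowen balls refer to this distance.

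We use Gromov's inequality [Gr]. Let $V$ be $\mathbb P^k$ or a hypersurface, and let $p=\dim V$. Let $S\subset V$ be $\varepsilon$-separated, and let $W$ contain the Bowen balls of radius $\varepsilon$ centered on $S$. Then
$$\#S\le C_\varepsilon\sum_{0\le j_1,\dots,j_p<n}\int_{V\cap W}(f^{j_1}_\omega)^*\eta\wedge\dots\wedge(f^{j_p}_\omega)^*\eta, \tag{3}$$
where $C_\varepsilon$ depends only on $k$ and $\varepsilon$. Indeed, the sum is $p!$ times the volume of the graph $\{(f^j_\omega x)_{j<n}:x\in V\cap W\}$ in $(\mathbb P^k)^n$. Lelong's inequality bounds from below the volume of this graph in each of the disjoint $\varepsilon/2$-balls given by $S$.

The next lemma is Misiurewicz's partition argument.

**Lemma 3.1.** *Let $\nu$ be invariant and $a\ge0$. Let $Y_n(\omega)$ be Borel sets such that $\omega\mapsto\nu_\omega(Y_n(\omega))$ is measurable, with integral tending to $1$. Suppose that for all small $\varepsilon$, the $\varepsilon$-separated subsets of $Y_n(\omega)$ have at most $C_\varepsilon n^ke^{an}$ points. Then $h(\nu)\le a$.*

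*Proof.* Let $\xi=\{A_1,\dots,A_r\}$ and let $\bar\nu$ be the projection of $\nu$ to $\mathbb P^k$. Choose compact sets $K_i\subset A_i$, with union $K$, and put $\zeta=\{K,A_1\setminus K,\dots,A_r\setminus K\}$. We can make $H_{\bar\nu}(\zeta)$ arbitrarily small. Take $2\varepsilon$ smaller than the distances between the $K_i$, and assume $C_\varepsilon\ge1$.

A maximal separated set gives a partition of $Y_n(\omega)$ into at most $C_\varepsilon n^ke^{an}$ pieces of Bowen diameter at most $2\varepsilon$. On each piece, the $\zeta$-itinerary determines the $\xi$-itinerary. Hence
$$H_{\nu_\omega}(\xi^n_\omega)\le\log(2C_\varepsilon n^ke^{an})+H_{\nu_\omega}(\zeta^n_\omega)+\nu_\omega(Y_n(\omega)^c)\,n\log r .$$
By invariance and concavity, $\int H_{\nu_\omega}(\zeta^n_\omega)\,dP\le nH_{\bar\nu}(\zeta)$. Integrate, divide by $n$ and let $n\to\infty$. ∎

**Proposition 3.2.** *Let $\nu$ be invariant.*

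1. *$h(\nu)\le k\delta$.*
2. *If $\nu$ is ergodic and not diffuse, then $h(\nu)\le(k-1)\delta$.*
3. *If $\nu$ is ergodic and not balanced, then $h(\nu)<k\delta$.*
4. *If $\nu$ is balanced and diffuse, then $h(\nu)=k\delta$.*

*Proof.* Fix $\gamma>0$, which tends to $0$ at the end of each argument. In parts 1–3 we set $Y_n(\omega)=\emptyset$ when $D_n(\omega)>e^{n(\delta+\gamma)}$. The probability of this event tends to $0$. We now define $Y_n(\omega)$ for the other $\omega$.

(1) Take $Y_n(\omega)=\mathbb P^k$. The right side of (3) is at most $C_\varepsilon n^kD_n^k$, and Lemma 3.1 applies.

(2) There is a unique decomposition $\nu_\omega=\nu'_\omega+\nu''_\omega$ in which $\nu'_\omega$ is carried by countably many hypersurfaces and $\nu''_\omega$ charges none. For continuous $\varphi\ge0$,
$$\langle\nu'_\omega,\varphi\rangle=\sup_n\max_{\deg V\le n}\int_V\varphi\,d\nu_\omega .$$
Hypersurfaces of bounded degree form a compact family, so each maximum is attained and is upper semicontinuous in $\nu_\omega$. Thus $\nu'_\omega$ is measurable in $\omega$.

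Images and preimages of hypersurfaces are hypersurfaces, so $\nu'$ is $\tau$-invariant. It is nonzero, so ergodicity gives $\nu'=\nu$. Let $Y_n(\omega)$ be a hypersurface of degree at most $n$ of largest $\nu_\omega$-mass. This mass tends to $1$. Now (3) gives the bound $C_\varepsilon n^kD_n^{k-1}$, and Lemma 3.1 applies.

(3) There is a continuous $\varphi$ with $|\varphi|\le1$ such that $\langle\nu_\omega-d_\omega^{-k}f_\omega^*\nu_{\theta\omega},\varphi\rangle$ is not a.s. zero. Let $e(\omega)$ be its sign, and put
$$\psi(\omega,x)=\psi_\omega(x)=e(\omega)\big(\varphi(x)-L_{f_\omega}\varphi(f_\omega x)\big).$$
Then $\int\psi\,d\nu=3c$ for some $c>0$.

On each fiber of $f_\omega$, the function $\psi_\omega$ has mean zero and oscillation at most $2$. Hoeffding's lemma gives $L_{f_\omega}e^{c\psi_\omega}\le e^{c^2/2}$. Write $S_l$ for Birkhoff sums. By induction, $L_{f^l_\omega}e^{cS_l\psi}\le e^{lc^2/2}$. So for *every* probability $\alpha$ on $\mathbb P^k$,
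$$\big(D_l^{-k}(f^l_\omega)^*\alpha\big)\{x:S_l\psi(\omega,x)\ge cl\}\le e^{-lc^2/2}. \tag{4}$$

Let $w(\omega)$ be the modulus of continuity of $\psi_\omega$ at scale $\varepsilon_0$. By dominated convergence we can fix $\varepsilon_0$ with $\int w\,dP<c$. Put $l=\lceil n/2\rceil$, and let $Y_n(\omega)$ be the set of $x$ for which
$$S_l\psi(\omega,x)\ge2cl,\qquad S_lw(\omega)\le cl,\qquad D_l\le e^{-n\delta/3}D_n .$$
By Birkhoff's theorem, $\int\nu_\omega(Y_n(\omega))\,dP\to1$. For $\varepsilon\le\varepsilon_0$, we may apply (3) to separated subsets of $Y_n(\omega)$ with $W=\{S_l\psi\ge cl\}$.

A term of (3) with some $j_i\le l$ has total mass at most $D_lD_n^{k-1}\le e^{-n\delta/3}D_n^k$. Every other term has total mass at most $D_n^k$ and is the pull-back by $f^l_\omega$ of a positive measure. By (4), its mass on $W$ is at most $e^{-nc^2/4}D_n^k$. Lemma 3.1 gives
$$h(\nu)\le k\delta-\min(\delta/3,\,c^2/4).$$

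(4) Let $\mathcal B$ be the $\sigma$-algebra of $\Omega\times\mathbb P^k$. Since $\theta$ is invertible, each $\tau^{-j}\mathcal B$ contains the $\sigma$-algebra of $\Omega$. The chain rule therefore gives $h(\nu)\ge H_\nu(\xi\mid\tau^{-1}\mathcal B)$ for every $\xi$.

Since $\nu$ is balanced and diffuse, the law of $x$ given $\tau(\omega,x)$ is a.s. uniform on $d_\omega^k$ distinct points. Let the diameter of $\xi$ tend to $0$. Fatou's lemma gives $h(\nu)\ge k\delta$. ∎

## 4. Proof of Theorem A

Let $B(y,r)$, for $r\le1$, be the ball in a unitary affine chart centered at $y$. For a positive closed $(1,1)$-current $R$, let $\Theta(R,y,r)$ be Lelong's normalized mass of $R$ in this ball. As $r\to0$, it decreases to the Lelong number of $R$ at $y$. For a divisor avoiding $y$, Crofton's formula identifies it with the mean number of intersections with the discs $\Delta_\ell=\ell\cap B(y,r)$, where $\ell$ runs over the lines through $y$.

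For $f$ of degree $D$ with critical divisor $C_f$, put $R_f=D^{-k}f_*[C_f]$. Its mass is $(k+1)(D-1)/D\le k+1$.

The next lemma is a one-map form of the inverse branch construction of Briend–Duval and Dinh–Sibony [BrD2, DS2].

**Lemma 4.1.** *There is $c=c(k)>0$, and for each $\varepsilon>0$ there are $C,D_0$, with the following property. Let $f$ have degree $D\ge D_0$, and let $y$ be a regular value with $\Theta(R_f,y,r)\le\varepsilon$. Then at least $(1-6\varepsilon)D^k$ inverse branches of $f$ at $y$ extend to $B(y,cr)$, with images of diameter at most $CD^{-1/2}$.*

*Proof.* By Sard's theorem, $f$ is transverse to almost every line $\ell$ through $y$. For such a line, $\Sigma=f^{-1}(\ell)$ is a smooth curve of area $D^{k-1}$, and the ramification divisor of $f:\Sigma\to\ell$ is $C_f|_\Sigma$. Let $N_\ell$ be the total ramification over $\Delta_\ell$. By the projection formula and Crofton's formula, the mean of $N_\ell$ is at most $\varepsilon D^k$.

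By Riemann–Hurwitz, a component of $f^{-1}(\Delta_\ell)$ of degree $e\ge2$ has ramification at least $e-1\ge e/2$. So all but $2N_\ell$ branches extend along $\Delta_\ell$. Their images are disjoint in $\Sigma$, so at most $\varepsilon D^k$ of them have area greater than $1/(\varepsilon D)$.

Call $\ell$ *good* for a branch if the branch extends along $\Delta_\ell$ with area at most $1/(\varepsilon D)$. The mean number of branches for which $\ell$ is not good is at most $3\varepsilon D^k$. Hence, for all but $6\varepsilon D^k$ branches, the good lines have measure at least $1/2$. Fix such a branch $\phi$.

The area–diameter inequality [BrD2, Appendix] says that a holomorphic disc of area $a$ in $\mathbb P^k$ maps the half disc to a set of diameter $O(\sqrt a)$. Use the chart centered at $\phi(y)$, and expand a coordinate of $\phi$ in homogeneous polynomials, $\sum_{j\ge1}P_j$. For $D$ large, Cauchy's estimates give
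$$|P_j(v)|\le C'D^{-1/2}(2/r)^j$$
for unit vectors $v$ spanning good lines, where $C'=C'(k,\varepsilon)$.

If $P_j\ne0$, the function $u=\frac1j\log(|P_j(v)|/\|v\|^j)$ on $\mathbb P^{k-1}$ satisfies $dd^cu\ge-\eta$. Such functions form a compact family modulo constants, so the mean of $\max u-u$ is at most a constant $K=K(k)$. The bound on $P_j$ therefore holds for all unit vectors, after multiplication by $e^{2Kj}$.

With $c=e^{-2K}/4$, the series converges on $B(y,cr)$ and is bounded there by $C'D^{-1/2}$. The identity $f\circ\phi=\mathrm{id}$ persists by analytic continuation. ∎

Fix $\omega$ and put $F_n=f^n_{\theta^{-n}\omega}$. Almost surely $\deg F_n\to\infty$. The identity $C_{F\circ f}=C_f+f^*C_F$ gives $R_{F\circ f}\ge R_F$. So $R_{F_n}$ increases to a positive closed current $R_\omega$ of finite mass.

Let $\mathcal E_\omega$ consist of the critical values of all the $F_n$ and the points where $R_\omega$ has positive Lelong number. By Siu's theorem, $\mathcal E_\omega$ is a countable union of proper algebraic sets. If $y\notin\mathcal E_\omega$ and $\varepsilon>0$, then Lemma 4.1 applies to $F_n$ for all large $n$, with a radius $r$ independent of $n$.

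**Equidistribution.** Let $\varphi$ be smooth and put $u_n=L_{F_n}\varphi$. If $\pm dd^c\varphi\le A\eta$, then $\pm dd^cu_n\le A(\deg F_n)^{-k}(F_n)_*\eta$. This current has mass $A/\deg F_n$. So the Laplacian of $u_n$ tends to $0$ in mass, and Green's representation formula gives $u_n-\int u_n\,dm\to0$ in $L^1(m)$.

Distinct inverse branches on a ball take distinct values at each point. So for $y\notin\mathcal E_\omega$, Lemma 4.1 gives
$$\limsup_n\ \sup_{B(y,cr)}|u_n-u_n(y)|\le12\varepsilon\|\varphi\|_\infty .$$
Average over the ball and let $\varepsilon\to0$. We obtain
$$u_n(y)-\int u_n\,dm\to0\qquad\text{for all }y\notin\mathcal E_\omega. \tag{5}$$

**Uniqueness.** If $\nu$ is balanced and diffuse, integrating (5) against $\nu_\omega$ gives
$$\langle\nu_{\theta^{-n}\omega},\varphi\rangle-\int u_n\,dm\to0. \tag{6}$$
For two such measures $\nu$ and $\tilde\nu$, the stationary sequence $\langle\nu_{\theta^{-n}\omega}-\tilde\nu_{\theta^{-n}\omega},\varphi\rangle$ thus tends to $0$ a.s. It is therefore zero a.s., and $\nu=\tilde\nu$.

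Now let $\nu$ be any invariant measure with $h(\nu)=k\delta$. By Proposition 3.2, almost all its ergodic components have entropy $k\delta$, and so are balanced and diffuse. They are therefore all equal to $\nu$. Together with Proposition 3.2(4), this proves the characterization and the uniqueness.

**Ergodicity and mixing.** Let $\mu$ be this measure. By (5) and (6), $u_n-\langle\mu_{\theta^{-n}\omega},\varphi\rangle\to0$ in $L^1(\mu)$. Let $\Phi(\omega,x)=a(\omega)\varphi(x)$ and $\Psi$ be bounded, and let bars denote fiber averages. Since $\mu$ is balanced,
$$\int\Phi\cdot\Psi\circ\tau^n\,d\mu=\int a(\theta^{-n}\omega)\,u_n\Psi\,d\mu=\int\bar\Phi\cdot\bar\Psi\circ\theta^n\,dP+o(1).$$
Such functions $\Phi$ span a dense subspace of $L^1(\mu)$. So ergodicity and mixing pass from $\theta$ to $\tau$.

**Proof of (1).** By balance, the measure in (1) equals $\int p_n(\omega,y,t)\,d\mu(\omega,y)$. Here $p_n$ is the proportion of inverse branches $\phi$ of $F_n$ at $y$ with $\|\phi'(y)\|>t(\deg F_n)^{-1/2}$.

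Let $y\notin\mathcal E_\omega$ and $\varepsilon>0$. Lemma 4.1 and Cauchy's estimate give $n_0,t_0$ with $p_n\le6\varepsilon$ for $n\ge n_0$ and $t\ge t_0$. For each $n<n_0$, we have $p_n=0$ when $t$ is large. Hence $\sup_np_n\to0$ as $t\to\infty$, and dominated convergence gives (1). ∎

## 5. Proof of Theorem B

**Existence.** We use the classical series for the Green function. Normalize a lift $F_\omega$ by $\max_{\|Z\|=1}\|F_\omega(Z)\|=1$, and put
$$u_\omega([Z])=d_\omega^{-1}\log\|F_\omega(Z)\|-\log\|Z\|.$$
Then $f_\omega^*\eta=d_\omega(\eta+dd^cu_\omega)$ and $\|u_\omega\|_\infty=\kappa(f_\omega)$.

Under (LL), Borel–Cantelli gives $\kappa(f_{\theta^n\omega})\le e^{o(n)}$ a.s., while $D_n=e^{n\delta+o(n)}$. So the series
$$\sum_{n\ge0}D_n^{-1}\,u_{\theta^n\omega}\circ f^n_\omega$$
converges uniformly. Its partial sums are potentials of the positive forms $D_n^{-1}(f^n_\omega)^*\eta$. Subtracting its maximum from the sum gives $g_\omega$, so the system is tame.

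For any tame system, $\mu_\omega=T_\omega^k$ is measurable, balanced and diffuse, by Bedford–Taylor theory. Theorem A and the variational principle now give part 1.

**Sharpness.** Let $\theta$ be the shift on sequences $\omega=(b_n)_{n\in\mathbb Z}$. Put $c_n=db_n/k$ and
$$f_\omega=[z_0^d:e^{c_0}z_1^d:e^{2c_0}z_2^d:\dots:e^{kc_0}z_k^d].$$
Then $\kappa(f_\omega)=b_0+O(1)$.

For $i<j$, consider the function $X=(j-i)^{-1}\log|z_j/z_i|$ on the invariant set $\{z_iz_j\neq0\}$. It satisfies $X\circ\tau=dX+c_0$, so
$$X\circ\tau^n=d^n\Big(X+\sum_{l<n}d^{-l-1}c_l\Big).$$
By the second Borel–Cantelli lemma, a.s. $c_l>d^{l+1}$ infinitely often. Thus $X\circ\tau^n\to+\infty$.

By Poincaré recurrence, no invariant measure charges $\{z_iz_j\ne0\}$. Every invariant measure is therefore carried by the $k+1$ coordinate points and has zero fiber entropy. Hence $h_{\rm top}=0$. ∎

This example also fits the formalism of [DT2], where the base is the parameter space. Multiply the last coordinate of $f_\omega$ by $e^{\sqrt{-1}\,t(\omega)}$, where $t:\Omega\to[0,1]$ is a Borel injection. Then $\omega\mapsto f_\omega$ is injective, and the proof is unchanged.

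## 6. Proof of Theorem C

### An estimate uniform in the degree

Let $f$ have degree $D$, and put $\eta_f=f^*\eta/D$. Let $t_1\ge\dots\ge t_k$ be the eigenvalues of $\eta_f$ with respect to $\eta$. They are the squared singular values of $f'$, divided by $D$. Put
$$a_q(f,x)=\log(t_{k-q+1}\cdots t_k),\qquad a_q^-=\max(-a_q,0).$$

**Proposition 6.1.** *Let $T=\eta+dd^cg\ge0$, with $g$ continuous and $-M\le g\le0$. Put $\mu_f=D^{-k}f^*T^k$. Then $a_q\in L^1(\mu_f)$, and there is a constant $C$ depending only on $k$ such that*
$$\int a_q^-\,d\mu_f\le C(1+M), \tag{7}$$
$$\Big|\int a_q\,d\mu_f-\operatorname{Ent}\big(\eta_f^k\,\big|\,\eta_f^{k-q}\wedge\eta^q\big)\Big|\le C(1+M). \tag{8}$$

*Proof.* For $0\le p\le k$ put
$$e_p=\frac{\eta_f^p\wedge\eta^{k-p}}{\eta^k}=\binom kp^{-1}\sum_{|I|=p}\prod_{i\in I}t_i .$$
Up to a constant factor, $e_p$ is the squared norm of the holomorphic section $\Lambda^pf'$ of the Hermitian bundle $\Lambda^pT^*\mathbb P^k\otimes f^*\Lambda^pT\mathbb P^k$. In the sense of Griffiths, the curvature of this bundle is bounded above by a multiple of $\eta+f^*\eta$ depending only on $k$.

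A holomorphic section $s$ of a Hermitian bundle with curvature $\mathcal R$ satisfies $i\partial\bar\partial\log\|s\|^2\ge-\langle i\mathcal Rs,s\rangle/\|s\|^2$. Hence
$$dd^c\log e_p\ge-B,\qquad B=C_0(\eta+f^*\eta),$$
with $C_0=C_0(k)$. The smooth closed positive form $B$ has mass at most $2C_0D$.

We claim that for $v=\log e_p$, and for $v=\log(e_k+e_{k-q})$,
$$\Big|\int v\,d\mu_f-\int v\,\eta_f^k\Big|\le2kC_0M. \tag{9}$$
The smooth function $v_\varepsilon=\log(e^v+\varepsilon)$ also satisfies $dd^cv_\varepsilon\ge-B$. Put $g_f=g\circ f/D$. Then
$$\mu_f-\eta_f^k=dd^cg_f\wedge S,\qquad S=\sum_{j<k}\eta_f^j\wedge(\eta_f+dd^cg_f)^{k-1-j},$$
and $S$ is positive and closed, of mass $k$. We integrate by parts, as in the estimates for d.s.h. functions in [DS2, DT1]:
$$\int v_\varepsilon\,(\mu_f-\eta_f^k)=\int g_f\,(dd^cv_\varepsilon+B)\wedge S-\int g_f\,B\wedge S .$$
The two measures on the right are positive and have the same mass, which is at most $2kC_0D$. Since $-M/D\le g_f\le0$, the factors of $D$ cancel and (9) holds for $v_\varepsilon$. The function $v$ is integrable against the smooth measure $\eta_f^k$. So monotone convergence gives $v\in L^1(\mu_f)$ and (9).

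None of the measures involved charges the critical set. Off that set put $\rho=e_k/e_{k-q}$. This is the density of the probability $\eta_f^k$ with respect to the probability $\eta_f^{k-q}\wedge\eta^q$. The formula for $e_p$ gives
$$a_q\le\log\rho\le a_q+k\log2 .$$
Applying (9) to $\log e_k$ and $\log e_{k-q}$ proves (8).

By Jensen's inequality,
$$\int\log(1+1/\rho)\,\eta_f^k\le\log\Big(1+\int\eta_f^{k-q}\wedge\eta^q\Big)=\log2 .$$
Since $\log(1+1/\rho)=\log(e_k+e_{k-q})-\log e_k$, estimate (9) bounds its $\mu_f$-integral by $\log2+4kC_0M$. Finally $a_q^-\le\log(1+1/\rho)+k\log2$, which proves (7). ∎

### Existence of the exponents

Put $a_{q,n}(\omega,x)=a_q(f^n_\omega,x)$. The product of the $q$ smallest singular values is supermultiplicative, so
$$a_{q,n+l}\ge a_{q,n}+a_{q,l}\circ\tau^n .$$
Let $\Omega_M=\{\|g_\omega\|_\infty\le M\}$, with $M$ so large that $P(\Omega_M)>0$. Let $P^M$ and $\mu^M$ be the normalized restrictions of $P$ to $\Omega_M$ and of $\mu$ to $\Omega_M\times\mathbb P^k$. Let $n_j(\omega)$ be the successive return times to $\Omega_M$.

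The first return map of $\tau$ is ergodic for $\mu^M$, and the sequence $(a_{q,n_j})_j$ is superadditive over it. Apply Proposition 6.1 with $f=f^{n_j}_\omega$ and $T=T_{\theta^{n_j}\omega}$, so that $\mu_f=\mu_\omega$. We get
$$\int a_{q,n_j}^-\,d\mu^M\le C(1+M)\qquad\text{for all }j .$$
Kingman's theorem for superadditive sequences needs only integrability of the negative part. It gives, $\mu^M$-a.e.,
$$\lim_j\frac{a_{q,n_j}}j=\sup_j\frac1j\int a_{q,n_j}\,d\mu^M\ \in[0,+\infty]. \tag{10}$$

Since $n_j/j\to1/P(\Omega_M)$, the ratio $a_{q,n_j}/n_j$ converges a.e. to a constant $\chi_q\in[0,+\infty]$. Returns to $\Omega_M$ form a subsequence of returns to $\Omega_{M'}$ when $M'>M$. So $\chi_q$ does not depend on $M$.

Put $\chi_0=0$. Along the return times, $\frac1n\log t_{k-q+1}$ tends to $\chi_q-\chi_{q-1}$ if $\chi_{q-1}<\infty$. Otherwise it tends to $+\infty$, because $\log t_{k-q+1}\ge a_{q-1,n}/(q-1)$. Hence $\frac1n\log s_i$ has a constant limit $\lambda_i$ along the return times, and
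$$\chi_q=\sum_{i>k-q}(2\lambda_i-\delta).$$
The inequality $\chi_1\ge0$ says that $\lambda_k\ge\delta/2$.

For each $n$, the probability that $\omega$ or $\theta^n\omega$ lies outside $\Omega_M$ is at most $2P(\Omega_M^c)$. This tends to $0$ as $M\to\infty$, so the whole sequence converges in probability.

### The case $\chi_q=0$

By (10), $\int a_{q,n_j}\,d\mu^M\le0$ for every $j$. Put $\eta_{\omega,n}=D_n^{-1}(f^n_\omega)^*\eta$. Then (8) gives
$$\int\operatorname{Ent}\big(\eta_{\omega,n_j}^k\,\big|\,\eta_{\omega,n_j}^{k-q}\wedge\eta^q\big)\,dP^M\le C(1+M).$$
We have $T_\omega-\eta_{\omega,n}=dd^c(D_n^{-1}g_{\theta^n\omega}\circ f^n_\omega)$, and this potential tends uniformly to $0$ along $(n_j)$. So the two measures converge weakly to $\mu_\omega$ and $T_\omega^{k-q}\wedge\eta^q$.

Relative entropy is nonnegative and jointly lower semicontinuous for weak convergence. Fatou's lemma yields
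$$\int\operatorname{Ent}\big(\mu_\omega\,\big|\,T_\omega^{k-q}\wedge\eta^q\big)\,dP^M\le C(1+M).$$
As $M$ is arbitrary, part 1 follows.

### The case $\chi_q>0$

Fix $0<\varepsilon<\chi_q$, and let $E_n=\{x:a_{q,n}(\omega,x)>\varepsilon n\}$. This set is open. By the convergence along return times, $\limsup E_n$ has full $\mu_\omega$-measure a.s.

On $E_n$, every product of $q$ eigenvalues of $\eta_{\omega,n}$ exceeds $e^{\varepsilon n}$. Diagonalizing at each point shows that $e^{-\varepsilon n}\eta_{\omega,n}^q-\eta^q$ is strongly positive there. Therefore
$$(T_\omega^{k-q}\wedge\eta^q)(E_n)\le e^{-\varepsilon n}\int T_\omega^{k-q}\wedge\eta_{\omega,n}^q=e^{-\varepsilon n}.$$
Borel–Cantelli proves part 2.

### The dimension bound

We may assume $\chi=\chi_k>0$. Take $q=k$ above, so that $E_n=\{e_k>e^{\varepsilon n}\}$ and $m(E_n)\le e^{-\varepsilon n}$. If $F$ lifts $f^n_\omega$, then
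$$e_k=D_n^{-2}\,|\det F'(Z)|^2\,\|Z\|^{2k+2}\,\|F(Z)\|^{-2k-2}.$$
So in an affine chart, $\partial E_n$ lies in the zero set of a real polynomial of degree at most $2(k+1)D_n$. This polynomial is nonzero because $\int e_k\,dm=1$.

By Wongkew's theorem [Wo], the $r$-neighborhood of such a zero set has volume $O(D_nr)$ in a fixed ball, provided $D_nr\le1$. Take $r_n=e^{-\varepsilon n}/D_n$, and cover $\mathbb P^k$ by finitely many balls in charts. The $r_n$-neighborhood of $E_n$ then has volume $O(e^{-\varepsilon n})$. Hence $E_n$ is covered by $O(e^{-\varepsilon n}r_n^{-2k})$ balls of radius $r_n$.

The series $\sum_n e^{-\varepsilon n}r_n^{s-2k}$ converges when $(2k-s)(\varepsilon+\delta)<\varepsilon$. Thus
$$\dim_H(\limsup E_n)\le2k-\frac{\varepsilon}{\varepsilon+\delta}.$$
Letting $\varepsilon\uparrow\chi$ gives (2). ∎

## 7. Proof of Theorem D

Theorem C with $q=k$ gives (a)⇒(b). The implication (b)⇒(c) is clear, and (2) gives (c)⇒(a). It remains to prove that (b) and (d) are equivalent.

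Rescaling at a Lebesgue point is an idea of Berteloot–Dupont [BeD], and the group below comes from Berteloot–Loeb [BeL]. A random system need not have periodic points, so we use a compactness argument in their place.

Let $T=\eta+dd^cg\ge0$ with $g$ continuous, and put $G(Z)=\log\|Z\|+g([Z])$. Let $\mathcal S(T)$ be the set of holomorphic maps $\sigma:\mathbb C^k\to\mathbb P^k$ with
$$\sigma^*T=dd^c\|z\|^2 .$$
On $\mathbb C^k$, line bundles are trivial and pluriharmonic functions are real parts of entire functions. So $\sigma\in\mathcal S(T)$ if and only if $\sigma$ has a holomorphic lift $\Phi:\mathbb C^k\to\mathbb C^{k+1}\setminus\{0\}$ with $G\circ\Phi=\|z\|^2$.

**Lemma 7.1.** *Every element of $\mathcal S(T)$ is a crystallographic covering. Any two elements differ by precomposition with an element of $\mathbf E$.*

*Proof.* Assume $\mathcal S(T)\ne\emptyset$. The lifts satisfy $\big|\log\|\Phi(z)\|-\|z\|^2\big|\le\|g\|_\infty$, so $\mathcal S(T)$ is compact by Montel's theorem. It is invariant under precomposition by $\mathbf E$.

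No $\sigma\in\mathcal S(T)$ is constant on a curve, since $dd^c\|z\|^2$ is strictly positive. So $\sigma$ has discrete fibers and is an open map.

*Claim.* If $\sigma,\tilde\sigma\in\mathcal S(T)$ and $\sigma(a)=\tilde\sigma(\tilde a)$, then $\tilde\sigma=\sigma\circ\gamma$ for some $\gamma\in\mathbf E$ with $\gamma(\tilde a)=a$.

By openness and Sard's theorem, there are regular points $a_j\to a$ and $\tilde a_j\to\tilde a$ with $\sigma(a_j)=\tilde\sigma(\tilde a_j)$. The germ $\sigma^{-1}\circ\tilde\sigma$ that sends $\tilde a_j$ to $a_j$ is holomorphic and preserves the Euclidean metric. It is therefore the germ of some $\gamma_j\in\mathbf E$, and $\tilde\sigma=\sigma\circ\gamma_j$ everywhere. The sequence $(\gamma_j)$ is bounded, and any limit point proves the claim.

By the claim, the images of the elements of $\mathcal S(T)$ are open sets that are pairwise equal or disjoint. Their union is $\{\sigma(0):\sigma\in\mathcal S(T)\}$, which is compact. Since $\mathbb P^k$ is connected, every $\sigma$ is surjective. The claim now gives the second assertion of the lemma.

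The claim also shows that the fibers of $\sigma$ are the orbits of $\Gamma=\{\gamma\in\mathbf E:\sigma\circ\gamma=\sigma\}$. This group is discrete because $\sigma$ is injective near a regular point. Since $\sigma$ is open and $\mathbb P^k$ is compact, some ball maps onto $\mathbb P^k$. So $\Gamma$ is cocompact. ∎

**Lemma 7.2.** *Let $w_j\in L^1_{\rm loc}(\mathbb C^k)$ be real. Suppose the coefficients of $dd^cw_j$ are measures tending to $0$ in total variation on compact sets. Then there are entire functions $h_j$ with $w_j-\operatorname{Re}h_j\to0$ in $L^1_{\rm loc}$.*

*Proof.* Let $\varrho$ be a radial mollifier and $N$ the fundamental solution of the Laplacian. The function $K=N*\varrho-N$ is integrable, and it has compact support by the mean value property. Hence $w_j*\varrho-w_j=K*\Delta w_j\to0$ in $L^1_{\rm loc}$.

Also $dd^c(w_j*\varrho)\to0$ in $C^\infty(\mathbb C^k)$. The operator $dd^c$ maps the Fréchet space of smooth real functions onto that of smooth closed real $(1,1)$-forms. By the open mapping theorem, there are smooth $v_j\to0$ with $dd^cv_j=dd^c(w_j*\varrho)$. Choose $h_j$ with $\operatorname{Re}h_j=w_j*\varrho-v_j$. ∎

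**Lemma 7.3.** *If $\mu_\omega\ll m$ a.s., then $\mathcal S(T_\omega)\ne\emptyset$ a.s.*

*Proof.* The space $C(\mathbb P^k)$ is separable. By Poincaré recurrence, for almost every $\omega$ there are times $n_j\to\infty$ with $g_{\theta^{n_j}\omega}\to g_\omega$ uniformly and $D_{n_j}\to\infty$. Fix such an $\omega$ with $\mu_\omega\ll m$. Let $G$ and $G_j$ be the homogeneous potentials of $T_\omega$ and $T_{\theta^{n_j}\omega}$, and put $u(z)=G(1,z)$.

Choose $x\in\mathbb C^k$ that is a Lebesgue point of $\mu_\omega$ with positive density, and a Lebesgue point of all the coefficient measures of $dd^cu$. In particular, their singular parts have density zero at $x$. Put
$$u_j(z)=D_{n_j}\,u\big(x+D_{n_j}^{-1/2}z\big).$$
By the choice of $x$, there are a Hermitian form $Q\ge0$ and a constant $c>0$ such that
$$dd^cu_j\to dd^cQ,\qquad(dd^cu_j)^k\to c\,\mathrm{Leb}, \tag{11}$$
in total variation on compact sets. Lemma 7.2 gives entire functions $h_j$ with $u_j-\operatorname{Re}h_j\to Q$ in $L^1_{\rm loc}$.

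By the invariance of the currents, $f^{n_j}_\omega$ has a lift $F_j$ with $G_j\circ F_j=D_{n_j}G$. Put
$$\Phi_j(z)=e^{-h_j(z)}F_j\big(1,\,x+D_{n_j}^{-1/2}z\big).$$
Then $G_j\circ\Phi_j=u_j-\operatorname{Re}h_j$. These plurisubharmonic functions converge in $L^1_{\rm loc}$, so they are locally uniformly bounded above. The functions $G_j-\log\|\cdot\|$ are uniformly bounded, so the maps $\Phi_j$ are locally uniformly bounded. Pass to a subsequence converging to an entire map $\Phi$.

Extended by $0$ at the origin, $e^{G_j}$ converges to $e^G$ locally uniformly on $\mathbb C^{k+1}$. Thus $e^{G}\circ\Phi=e^Q$ almost everywhere, and everywhere by continuity. It follows that $\Phi$ has no zero and that $G_j\circ\Phi_j\to Q$ locally uniformly.

Bedford–Taylor continuity and (11) now give $(dd^cQ)^k=c\,\mathrm{Leb}$. So $Q$ is positive definite. After a linear change of variable, $G\circ\Phi=\|z\|^2$. ∎

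**Proof of (b)⇒(d).** The relation $\sigma^*(\eta+dd^cg)=dd^c\|z\|^2$ is closed in the Polish space $C(\mathbb P^k)\times\operatorname{Hol}(\mathbb C^k,\mathbb P^k)$. By Lemma 7.3 and the Jankov–von Neumann selection theorem, we can choose $\sigma_\omega\in\mathcal S(T_\omega)$ measurably. By Lemma 7.1, these maps are crystallographic coverings.

Since $f_\omega^*T_{\theta\omega}=d_\omega T_\omega$, the map $z\mapsto f_\omega\circ\sigma_\omega(z/\sqrt{d_\omega})$ belongs to $\mathcal S(T_{\theta\omega})$. By Lemma 7.1, it equals $\sigma_{\theta\omega}\circ\gamma_\omega$ for some $\gamma_\omega\in\mathbf E$, which we again choose measurably. Put $A_\omega(z)=\gamma_\omega(\sqrt{d_\omega}\,z)$. Then $f_\omega\circ\sigma_\omega=\sigma_{\theta\omega}\circ A_\omega$.

**Proof of (d)⇒(b).** Let $\nu_\omega$ be the image under $\sigma_\omega$ of normalized Lebesgue measure on a fundamental domain. It is measurable in $\omega$, being the limit of the images of normalized Lebesgue measure on large balls. It is absolutely continuous. As a volume form off the critical values, it is characterized by the property that $\sigma_\omega^*\nu_\omega$ is a constant multiple of Lebesgue measure.

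Now $\sigma_\omega^*f_\omega^*\nu_{\theta\omega}=A_\omega^*\sigma_{\theta\omega}^*\nu_{\theta\omega}$ is also a constant multiple of Lebesgue measure. So $f_\omega^*\nu_{\theta\omega}$ is proportional to $\nu_\omega$, and comparing masses shows that the factor is $d_\omega^k$. Thus $\nu$ is balanced and diffuse. By Theorem A, $\nu=\mu$, which gives (b). ∎
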